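\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\hM}{\widehat{\mathsf{M}}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\,\bar{\otimes}\,}

\title[Shifts of group-like projections without scaling invariance]{Shifts of group-like projections and contractive idempotent functionals without scaling invariance}
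\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG$ be a locally compact quantum group. Kasprzak matched contractive idempotent functionals on $\GG$ with shifts of group-like projections on $\hh\GG$ and with non-degenerate integrable invariant ternary rings of operators (TROs) in $L^\infty(\GG)$, assuming that the shifts and the TROs are preserved by the scaling group. We determine what happens without these assumptions. Every left shift comes from a contractive idempotent functional, and so does every non-zero idempotent completely contractive multiplier. A right shift does if and only if it lies in the domain of $\hh\tau_{i/4}$, and the constant $1/4$ is optimal. Arbitrary right shifts correspond to invariant TROs with a non-zero square integrable element; in particular every group-like projection comes from an integrable coideal. Arbitrary non-zero invariant TROs correspond to equivariant isomorphisms between coideals of $L^\infty(\hh\GG)$.
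\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Ilie and Spronk \cite{IS}, the idempotents of norm one in the Fourier--Stieltjes algebra of a locally compact group are the indicator functions of open cosets. Stan \cite{Stan} and Forrest and Runde \cite{FR} obtained the same description for completely bounded multipliers. Contractive idempotents on locally compact quantum groups were studied by Neufang, Salmi, Skalski and Spronk \cite{NSSS}, and the quantum Ilie--Spronk theorem is due to Kasprzak \cite{K}, building on \cite{FK}. In that theorem open cosets are replaced by those shifts of group-like projections which are preserved by the scaling group. Our aim is to remove this restriction where possible, and to find its sharp form where it cannot be removed.

We follow the conventions of \cite{K}. Let $\GG$ be a locally compact quantum group \cite{KV,KVvN} with right Haar weight $\psi$, GNS map $\eta\colon D(\eta)\to\sH=L^2(\GG)$ and modular operator $\nabla$. Scalar products are linear in the second variable, and projections are self-adjoint. The algebras $\sM=L^\infty(\GG)$ and $\hM=L^\infty(\hh\GG)$ act on $\sH$, and the antipode of $\hh\GG$ is $\hh S=\hh R\circ\hh\tau_{-i/2}$. For $x\in\sM$ and $\theta\in\sM_*$ put $\theta*x=(\id\otimes\theta)\Delta(x)$ and $x*\theta=(\theta\otimes\id)\Delta(x)$. The multiplicative unitary $W\in\hM\vt\sM$ satisfies
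\begin{equation}\label{W}
(\id\otimes\theta)(W)\eta(x)=\eta(\theta*x),\quad(\id\otimes\Delta)(W)=W_{12}W_{13},\quad\hh\Delta(y)=\sigma(W^*(\I\otimes y)W),
\end{equation}
where $\sigma$ is the flip. Its slices are $\sigma$-weakly dense in $\hM$ and in $\sM$. For $\nu\in\hM_*$, $y\in\hM$ and $\xi,\zeta\in\sH$ we write
\[x_\nu=(\nu\otimes\id)(W),\qquad y\nu=\nu(\,\cdot\,y),\qquad w_{\xi,\zeta}=\big((\xi|\,\cdot\,\zeta)\otimes\id\big)(W).\]
We need the following standard facts; for the first four see \cite{KV,KVvN}.
\begin{itemize}
\item[(F1)] The left regular representations $V\in\sM\vt\hM'$ and $\hh V\in\hM\vt\sM'$ define injective normal $*$-homomorphisms $\beta(T)=V^*(\I\otimes T)V$ and $\hh\beta(T)=\hh V^*(\I\otimes T)\hh V$ on $\mathrm B(\sH)$, which extend $\Delta$ and $\hh\Delta$. We have $\beta(T)=\I\otimes T$ iff $T\in\hM$, and $\hh\beta(T)=\I\otimes T$ iff $T\in\sM$. Moreover $\hh S((\id\otimes\theta)(\hh V))=(\id\otimes\theta)(\hh V^*)$ for $\theta\in\mathrm B(\sH)_*$.
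\item[(F2)] The graph of $\eta$ is closed for the product of the $\sigma$-weak and weak topologies. By biduality, $\mathcal I=\{\nu\in\hM_*:x_\nu\in D(\eta)\}$ is norm dense in $\hM_*$, and $\{x_\nu:\nu\in\mathcal I\}$ is a core for $\eta$.
\item[(F3)] A projection $p\in\sM$ with $\Delta(p)\le\I\otimes p$ is $0$ or $\I$ \cite[Lemma 6.4]{KV}. In particular $\Delta(x)=\I\otimes x$ holds only for scalars.
\item[(F4)] $\hh\tau_t(y)=\nabla^{-it}y\nabla^{it}$ for $y\in\hM$.
\item[(F5)] For real $s$, an element $y$ lies in $D(\hh\tau_{is})$ iff $yD(\nabla^s)\subset D(\nabla^s)$ and $\|\nabla^sy\xi\|\le C\|\nabla^s\xi\|$ for some $C$ and all $\xi\in D(\nabla^s)$. The same criterion holds for every unitarily implemented one-parameter group \cite[9.24]{SZ}.
\end{itemize}

A \emph{coideal} is a unital von Neumann subalgebra $\sN\subset\sM$ with $\Delta(\sN)\subset\sM\vt\sN$. Its codual $\widetilde\sN=\sN'\cap\hM$ is a coideal of $\hM$, and $\widetilde{\widetilde\sN}=\sN$ \cite[Theorem 3.9]{KS}. A $*$-isomorphism $\pi$ between coideals of $\hM$ is \emph{equivariant} if $\hh\Delta\circ\pi=(\id\otimes\pi)\circ\hh\Delta$.

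A \emph{TRO} is a $\sigma$-weakly closed subspace $\sX\subset\sM$ with $\sX\sX^*\sX\subset\sX$. The $\sigma$-weakly closed spans of $\sX\sX^*$ and $\sX^*\sX$ are denoted by $\sN_l$ and $\sN_r$. We call $\sX$ \emph{non-degenerate} if both contain $\I$, \emph{integrable} if $\sX\cap D(\eta)$ is $\sigma$-weakly dense in $\sX$, and \emph{invariant} if $\Delta(\sX)\subset\sM\vt\sX$. Since $\sX$ is a corner of a von Neumann algebra, invariance is equivalent to $\sX*\sM_*\subset\sX$. We write $L^2(\sX)$ for the closure of $\eta(\sX\cap D(\eta))$ and $Q_\sX$ for the projection onto it.

A non-zero projection $P\in\hM$ is \emph{group-like} if $\hh\Delta(P)(\I\otimes P)=P\otimes P$. A non-zero projection $Q\in\hM$ is a \emph{right shift}, respectively a \emph{left shift}, of a group-like projection $P$ if
\[\hh\Delta(Q)(\I\otimes Q)=P\otimes Q,\qquad\text{respectively}\qquad\hh\Delta(Q)(Q\otimes\I)=Q\otimes P.\]
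These are the definitions of \cite{K}. They are not mirror images of each other, because being group-like is a one-sided condition. For any two projections, however,
\begin{equation}\label{mirror}
\hh\Delta(Q)(Q\otimes\I)=Q\otimes P\iff\hh\Delta(\hh R(Q))(\I\otimes\hh R(Q))=\hh R(P)\otimes\hh R(Q).
\end{equation}

An element $y\in\hM$ is a \emph{completely bounded multiplier} if there is a normal completely bounded map $E_y\colon\sM\to\sM$ with $E_y(x_\nu)=x_{y\nu}$ for all $\nu$, that is, $(\id\otimes E_y)(W)=W(y\otimes\I)$. The assignment $y\mapsto E_y$ is injective and multiplicative, and $\|y\|\le\|E_y\|_{cb}$. The multiplier is \emph{completely contractive} if $E_y$ is. For $\omega\in\mathrm C_0^u(\GG)^*$ put $Q_\omega=(\id\otimes\omega)(\mathbb W)$, where $\mathbb W\in\mathrm M(\mathrm C_0(\hh\GG)\otimes\mathrm C_0^u(\GG))$ is the half-lift of $W$. This is a multiplier whose map is $E_\omega(x)=(\id\otimes\omega)(\mathbb W(x\otimes\I)\mathbb W^*)$, and $\|E_\omega\|_{cb}\le\|\omega\|$. A \emph{contractive idempotent functional} is a non-zero $\omega$ with $\omega*\omega=\omega$ and $\|\omega\|\le1$. We start from the following results.
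\begin{itemize}
\item[(K1)] A $\hh\tau$-invariant group-like projection is fixed by $\hh R$ and equals $Q_\mu$ for an idempotent state $\mu$ \cite[Theorems 3.1 and 4.3]{FK}.
\item[(K2)] The map $\omega\mapsto Q_\omega$ is a bijection from contractive idempotent functionals onto $\hh\tau$-invariant left shifts. Each such $Q_\omega$ is also a right shift \cite[Theorems 2.1 and 3.1]{K}.
\item[(K3)] The map $\omega\mapsto E_\omega(\sM)$ is a bijection from contractive idempotent functionals onto non-degenerate integrable invariant TROs preserved by $\tau$ \cite[Theorem 5.6]{K}.
\end{itemize}
Our main results are the following.

\begin{thmA}
For a non-zero idempotent $Q\in L^\infty(\hh\GG)$ the following are equivalent:
\begin{enumerate}
\item $Q=Q_\omega$ for a contractive idempotent functional $\omega$;
\item $Q$ is a left shift of a group-like projection;
\item $Q$ is a right shift, and $\hh\Delta(Q)(Q\otimes\I)=Q\otimes P_1$ for some projection $P_1$;
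\item $Q$ is a right shift of a group-like projection $P$, and at least one of $P,Q$ lies in $D(\hh\tau_{i/4})$;
\item $Q$ is a right shift and a completely bounded multiplier;
\item $Q$ is a completely contractive multiplier.
\end{enumerate}
The constant $1/4$ is optimal: for $\GG=SU_q(2)\times SU_q(2)^{\mathrm{op}}$, $0<q<1$, there is a group-like projection which lies in $D(\hh\tau_{is})$ for all $|s|<1/4$ and does not satisfy \emph{(1)}.
\end{thmA}

\begin{thmB}
There is a 1-1 correspondence between
\begin{itemize}
\item non-zero invariant TROs in $L^\infty(\GG)$, all of which are non-degenerate;
\item equivariant $*$-isomorphisms between coideals of $L^\infty(\hh\GG)$.
\end{itemize}
Furthermore, $\sX\mapsto Q_\sX$ is a 1-1 correspondence between
\begin{itemize}
\item invariant TROs with $\sX\cap D(\eta)\ne\{0\}$, all of which are integrable;
\item right shifts of group-like projections in $L^\infty(\hh\GG)$.
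\end{itemize}
It maps the set of integrable coideals onto the set of all group-like projections.
\end{thmB}

Let us compare this with earlier work. The last assertion of Theorem B was proved in \cite[Theorems 1.8 and 1.9]{K} under an additional condition on the projection, which was verified there for compact $\GG$. The first correspondence extends the coduality of \cite{KS}, on which its proof relies; for equivariant Morita theory in general see \cite{DR}. Automatic scaling invariance was known for group-like projections belonging to an algebraic quantum group \cite{LVD}, and for projections and shifts of finite Haar weight \cite{JLW}.

Chirvasitu, Kasprzak and Szulim \cite{CKS} proved the Hopf algebra analogues of the results of our Section \ref{secleft}, with $S^2$ in place of the scaling group. Their arguments use an everywhere defined antipode and counit. They also found one-sided group-like idempotents in Taft algebras which are not fixed by $S^2$, so the implication (4)$\Rightarrow$(1) has no purely algebraic counterpart. The implication (6)$\Rightarrow$(1) is the quantum version of \cite{Stan,FR}; for completely positive multipliers it follows from \cite{Daws2}.

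Theorem B is proved in Sections \ref{sectro} and \ref{secshift}. Section \ref{secmult} deals with multipliers and Section \ref{secleft} with left shifts. Section \ref{secstrip} treats the constant $1/4$ and completes the proof of Theorem A. We close the Introduction with two lemmas.

\begin{lemma}\label{module}
If $\nu\in\mathcal I$ and $y\in\hM$, then $y\nu\in\mathcal I$ and $\eta(x_{y\nu})=y\eta(x_\nu)$.
\end{lemma}
\begin{proof}
For $y=(\id\otimes\theta)(W)$ we have $x_{y\nu}=\theta*x_\nu$, and the claim follows from \eqref{W}. Such elements $y$ are $\sigma$-weakly dense. The map $y\mapsto(x_{y\nu},y\eta(x_\nu))$ is continuous from the $\sigma$-weak topology to the topology in (F2), so it takes all its values in the graph of $\eta$.
\end{proof}

Let $\mathcal D$ be the space of $\xi\in\sH$ for which $x\mapsto(\xi|\eta(x))$ extends to some $\theta_\xi\in\sM_*$. If $a,b$ lie in the Tomita algebra of $\psi$, then $\xi=\eta(a\sigma^\psi_{-i}(b^*))$ lies in $\mathcal D$ and $\theta_\xi=(\eta(a)|\,\cdot\,\eta(b))$. Hence $\mathcal D$ is dense in $\sH$ and $\{\theta_\xi:\xi\in\mathcal D\}$ is dense in $\sM_*$. Pairing with $\theta\in\sM_*$ and using \eqref{W}, we get
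\begin{equation}\label{coef}
w_{\xi,\eta(x)}=x*\theta_\xi\qquad(\xi\in\mathcal D,\ x\in D(\eta)).
\end{equation}

\begin{lemma}\label{basic}
Let $\sX$ be a non-zero invariant TRO.
\begin{enumerate}
\item The algebras $\sN_l$ and $\sN_r$ are coideals, so $\sX$ is non-degenerate. There are partial isometries $v_j\in\sX$ with $\sum_jv_jv_j^*=\I$.
\item We have $Q_\sX\in\hM$ and $L^2(\sX)=\{\zeta\in\sH:w_{\xi,\zeta}\in\sX\text{ for all }\xi\in\sH\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad (1): Since $\Delta(\sN_l)\subset\sM\vt\sN_l$, the unit $p$ of $\sN_l$ satisfies $\Delta(p)\le\I\otimes p$. Thus $p=\I$ by (F3), and the same argument applies to $\sN_r$. Take a maximal family of non-zero partial isometries $v_j\in\sX$ with orthogonal ranges, and let $p_0=\I-\sum_jv_jv_j^*\in\sN_l$. If $p_0\neq0$, then $p_0\sX\subset\sX$ contains a non-zero element. Its polar part lies in $\sX$, contradicting maximality.

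Ad (2): Let $K$ be the space on the right. It is closed and invariant under $\hM'$, so the projection $p_K$ onto it lies in $\hM$. By \eqref{coef} and the density of $\mathcal D$ we have $L^2(\sX)\subset K$. Conversely, every $\nu\in\hM_*$ is a vector functional, so $x_{p_K\nu}\in\sX$. For $\nu\in\mathcal I$, Lemma \ref{module} gives $p_K\eta(x_\nu)=\eta(x_{p_K\nu})\in L^2(\sX)$. The vectors $\eta(x_\nu)$ are dense, so $K\subset L^2(\sX)$.
\end{proof}

\section{Ternary rings of operators and isomorphisms of coideals}\label{sectro}

For an equivariant $*$-isomorphism $\pi\colon\sL\to\sL_1$ between coideals of $\hM$ put
\[\sX_\pi=\{x\in\sM:\pi(y)x=xy\text{ for all }y\in\sL\}.\]

\begin{theorem}\label{dual}
Let $\sX$ be a non-zero invariant TRO. There is a unique map $\pi_\sX\colon\widetilde{\sN_r}\to\widetilde{\sN_l}$ such that $\pi_\sX(y)x=xy$ for all $x\in\sX$ and $y\in\widetilde{\sN_r}$. It is an equivariant $*$-isomorphism. The maps $\sX\mapsto\pi_\sX$ and $\pi\mapsto\sX_\pi$ are mutually inverse bijections between non-zero invariant TROs in $\sM$ and equivariant $*$-isomorphisms between coideals of $\hM$.
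\end{theorem}
\begin{proof}
Choose $v_j$ as in Lemma \ref{basic} and put $\pi(y)=\sum_jv_jyv_j^*$ for $y\in\sN_r'$. For $x\in\sX$ we have $v_j^*x\in\sN_r$, so $\pi(y)x=xy$. This relation determines $\pi(y)$, because $\sX\sH$ is total. It follows that $\pi$ is a normal unital $*$-homomorphism and that $x^*\pi(y)=yx^*$. Hence $\pi(\sN_r')\subset\sN_l'$, and the same construction for $\sX^*$ gives the inverse of $\pi$.

Let $y\in\widetilde{\sN_r}$. Applying $\beta$ to $\pi(y)v_j=v_jy$ and using $\Delta(v_j)\in\sM\vt\sX$, we get
\[\beta(\pi(y))\Delta(v_j)=\Delta(v_j)(\I\otimes y)=(\I\otimes\pi(y))\Delta(v_j).\]
Multiplying on the right by $\Delta(v_j^*)$ and summing gives $\beta(\pi(y))=\I\otimes\pi(y)$, so $\pi(y)\in\hM$. By symmetry, $\pi$ restricts to an isomorphism $\pi_\sX\colon\widetilde{\sN_r}\to\widetilde{\sN_l}$. Applying $\hh\beta$ to the definition of $\pi(y)$ gives
\[\hh\Delta(\pi(y))=\sum_j(\I\otimes v_j)\hh\Delta(y)(\I\otimes v_j^*)=(\id\otimes\pi)\hh\Delta(y).\]
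If $x\in\sX_{\pi_\sX}$, then $v_j^*x$ commutes with $\widetilde{\sN_r}$, so it lies in $\sN_r$ by coduality. Thus $x=\sum_jv_j(v_j^*x)\in\sX$, and $\sX_{\pi_\sX}=\sX$.

Now let $\pi\colon\sL\to\sL_1$ be given and put $\sX=\sX_\pi$. This is a TRO. For $x\in\sX$ and $y\in\sL$, an application of $\beta$ gives $(\I\otimes\pi(y))\Delta(x)=\Delta(x)(\I\otimes y)$, so $\sX$ is invariant.

Let us show that $\sX\neq\{0\}$. Two faithful normal representations of $\sL$ are never disjoint, so there is a non-zero $T\in\mathrm B(\sH)$ with $\pi(y)T=Ty$ for all $y\in\sL$. By \eqref{W} and equivariance, $W^*(\I\otimes y)W$ lies in $\sL\vt\hM$, and $\pi\otimes\id$ maps it to $W^*(\I\otimes\pi(y))W$. Therefore
\[(\I\otimes\pi(y))\,W(T\otimes\I)W^*=W(T\otimes\I)W^*\,(\I\otimes y).\]
The operator $W(T\otimes\I)W^*$ is a non-zero element of $\mathrm B(\sH)\vt\sM$, and its slices over the first leg lie in $\sX$. Thus $\sX\ne\{0\}$.

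Finally, $\sX^*\sX\subset\widetilde\sL$ and $\sX\widetilde\sL\subset\sX$. So $\sN_r$ is a right ideal of $\widetilde\sL$, and it contains $\I$ by Lemma \ref{basic}. Hence $\widetilde{\sN_r}=\sL$, and $\pi_\sX=\pi$ because the intertwining relation determines $\pi(y)$.
\end{proof}

\begin{corollary}\label{recover}
Let $\sX$ be a non-zero invariant TRO and $x\in D(\eta)$. If $\eta(x)\in L^2(\sX)$, then $x\in\sX$.
\end{corollary}
\begin{proof}
By \eqref{coef} and Lemma \ref{basic}, $x*\theta\in\sX$ for a dense set of $\theta\in\sM_*$, hence for all $\theta$. For $y\in\widetilde{\sN_r}$ this gives
\[\beta(\pi_\sX(y)x-xy)=(\I\otimes\pi_\sX(y))\Delta(x)-\Delta(x)(\I\otimes y)=0.\]
Thus $x\in\sX_{\pi_\sX}=\sX$.
\end{proof}

\section{Ternary rings of operators and right shifts}\label{secshift}

Let $y,z\in\hM$ and let $p\in\hM$ be a projection. By \eqref{W}, the equation $\hh\Delta(y)(\I\otimes p)=z\otimes p$ means that $(\I\otimes y)W(p\otimes\I)=W(p\otimes z)$. Therefore
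\begin{equation}\label{inter}
\hh\Delta(y)(\I\otimes p)=z\otimes p\iff y\,w_{\xi,\zeta}=w_{\xi,\zeta}\,z\quad\text{for all }\xi\in\sH,\ \zeta\in p\sH.
\end{equation}

\begin{theorem}\label{shift}
\leavevmode
\begin{enumerate}
\item Let $\sX$ be an invariant TRO with $\sX\cap D(\eta)\ne\{0\}$. Then $\sX$ is integrable and is determined by $Q_\sX$. The projection $Q_{\sN_r}$ is group-like and $Q_\sX$ is a right shift of it.
\item Let $Q\ne0$ and $P$ be projections in $\hM$ with $\hh\Delta(Q)(\I\otimes Q)=P\otimes Q$. Then
\[\sY=\{x\in\sM:Qx=xP\}\]
is an invariant TRO with $Q_\sY=Q$. In particular $P$ is group-like.
\end{enumerate}
\end{theorem}
\begin{proof}
Ad (1): Put $Q=Q_\sX$ and $P=Q_{\sN_r}$. Let $\mathsf Z$ be the $\sigma$-weak closure of $\sX\cap D(\eta)$; it is a left $\sN_l$-module. By Lemmas \ref{module} and \ref{basic}, $x_{Q\nu}\in\mathsf Z$ for $\nu\in\mathcal I$, hence for all $\nu\in\hM_*$. Fix a unit vector $\zeta\in Q\sH$ and an orthonormal basis $(\xi_k)$ of $\sH$. The elements $w_k=w_{\xi_k,\zeta}$ lie in $\mathsf Z$, and $\sum_kw_k^*w_k=\I$ since $W$ is unitary. So every $x\in\sX$ satisfies $x=\sum_k(xw_k^*)w_k\in\mathsf Z$. Thus $\sX$ is integrable, and by Corollary \ref{recover} it is the closure of $\eta^{-1}(Q\sH)$.

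We have $P\neq0$, because $x^*x\in\sN_r\cap D(\eta)$ for $x\in\sX\cap D(\eta)$. For every $x\in\sX$ we have $xL^2(\sN_r)\subset L^2(\sX)$ and $x^*L^2(\sX)\subset L^2(\sN_r)$, so
\begin{equation}\label{QxP}
Qx=QxP=xP\qquad(x\in\sX).
\end{equation}
Lemma \ref{basic} and \eqref{inter} now give $\hh\Delta(Q)(\I\otimes Q)=P\otimes Q$. The same conclusion for the TRO $\sN_r$ says that $P$ is group-like.

Ad (2): The space $\sY$ is a TRO, and an application of $\beta$ shows that it is invariant. By \eqref{inter} it contains $w_{\xi,\zeta}$ for all $\zeta\in Q\sH$. So $\sY\ne\{0\}$, and $Q\le Q_\sY$ by Lemma \ref{basic}. Using that lemma and \eqref{inter} once more, we get
\[\hh\Delta(Q)(\I\otimes Q_\sY)=P\otimes Q_\sY.\]
Hence the self-adjoint set $\{(\nu\otimes\id)\hh\Delta(Q):\nu\in\hM_*\}$ acts on $Q_\sY\sH$ by scalars, and so does the coideal $\sL$ which it generates. For $x\in\widetilde\sL$ we have $\hh\beta([Q,x])=[\hh\Delta(Q),\I\otimes x]=0$, so $Q\in\sL$ by coduality (cf.\ \cite[Theorem 2.3]{FK}). Therefore $Q=QQ_\sY\in\mathbb CQ_\sY$, and $Q=Q_\sY$. Since $Q$ determines $P$, part (1) shows that $P$ is group-like.
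\end{proof}

If $Q=P$, then $\sY$ is a unital von Neumann algebra, hence an integrable coideal. Conversely, a coideal $\sX$ coincides with $\sN_r$. Together with Lemma \ref{basic} and Theorems \ref{dual} and \ref{shift}, this proves Theorem B.

\section{From idempotent multipliers to contractive idempotent functionals}\label{secmult}

Parts (1)--(3) of the next lemma are essentially known, see \cite{JNR,Daws1}. We include the proofs because part (4) uses them.

\begin{lemma}\label{mult}
Let $E\colon\sM\to\sM$ be a normal completely bounded map.
\begin{enumerate}
\item $E=E_y$ for some $y\in\hM$ if and only if $\Delta\circ E=(\id\otimes E)\circ\Delta$.
\item For $y\in\hM$, we have $E=E_y$ if and only if $E(D(\eta))\subset D(\eta)$ and $\eta(E(x))=y\eta(x)$ for all $x\in D(\eta)$.
\item Every completely bounded multiplier lies in $D(\hh\tau_{i/2})$.
\item Every idempotent completely contractive multiplier is a $\hh\tau$-invariant projection.
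\end{enumerate}
\end{lemma}
\begin{proof}
Ad (1): Put $Z=W^*(\id\otimes E)(W)$. By \eqref{W}, the identity $\Delta\circ E=(\id\otimes E)\circ\Delta$ is equivalent to $(\id\otimes\Delta)(Z)=Z_{13}$. By (F3) this means that $Z\in\hM\otimes\I$.

Ad (2): By Lemma \ref{module}, for $\nu\in\mathcal I$ we have $E(x_\nu)=x_{y\nu}$ iff $E(x_\nu)\in D(\eta)$ and $\eta(E(x_\nu))=y\eta(x_\nu)$. Both implications now follow from (F2).

Ad (3): Let $E=E_y$. By (1), the map $E^\dagger(x)=E(x^*)^*$ equals $E_{y^\dagger}$ for some $y^\dagger\in\hM$. Let $T$ be the closure of $\eta(x)\mapsto\eta(x^*)$, so that $\nabla=T^*T$. For $x\in D(\eta)\cap D(\eta)^*$, part (2) gives $Ty\eta(x)=\eta(E^\dagger(x^*))=y^\dagger T\eta(x)$. Hence $y^\dagger T\subset Ty$. In particular $\|\nabla^{1/2}y\xi\|\le\|y^\dagger\|\,\|\nabla^{1/2}\xi\|$ for $\xi\in D(\nabla^{1/2})$, and (F5) applies.

Ad (4): In this case $y$ and $y^\dagger$ are idempotent contractions, hence projections. Taking adjoints in $y^\dagger T\subset Ty$ gives $yT^*\subset T^*y^\dagger$. Thus $y\nabla\subset T^*y^\dagger T\subset\nabla y$, and $y$ is $\hh\tau$-invariant by (F4).
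\end{proof}

\begin{lemma}\label{right}
Every $\hh\tau$-invariant right shift $Q$ equals $Q_\omega$ for a contractive idempotent functional $\omega$.
\end{lemma}
\begin{proof}
Let $Q$ be a right shift of $P$. Applying $\hh\tau_t\otimes\hh\tau_t$ to the defining equation shows that $P$ is $\hh\tau$-invariant. By (K1) and \eqref{mirror}, $\hh R(Q)$ is a $\hh\tau$-invariant left shift of $P$. So $\hh R(Q)=Q_{\omega_1}$ by (K2), and $Q=Q_{\omega_1\circ R^u}$, where $R^u$ is the unitary antipode of $\mathrm C_0^u(\GG)$.
\end{proof}

\begin{theorem}\label{cc}
Every non-zero idempotent completely contractive multiplier $Q$ equals $Q_\omega$ for a contractive idempotent functional $\omega$.
\end{theorem}
\begin{proof}
By Lemma \ref{mult}, $Q$ is a $\hh\tau$-invariant projection. Let $E=E_Q$ and $\sX=E(\sM)$. Then $\sX$ is the $\sigma$-weak closure of $\{x_{Q\nu}:\nu\in\hM_*\}$, and $\sX*\sM_*\subset\sX$. We show that $\sX$ is a TRO.

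Write $E(x)=a^*\rho(x)b$ with a unital $*$-representation $\rho$ and contractions $a,b$ \cite[Theorem 8.4]{Paulsen}. Since $E$ is normal, we may replace $\rho$ by its normal part. Let $U=W(Q\otimes\I)$ and $U_\rho=(\id\otimes\rho)(U)$. Then $U^*U=Q\otimes\I$ and $(\I\otimes a^*)U_\rho(\I\otimes b)=U$. So the operator $D=U_\rho(\I\otimes b)-(\I\otimes a)U$ satisfies
\[D^*D=Q\otimes b^*b+U^*(\I\otimes a^*a)U-2\,Q\otimes\I\le0.\]
Hence $D=0$, and slicing gives $\rho(x)b=ax$ for $x\in\sX$.

The map $E^\dagger=b^*\rho(\cdot)a$ also belongs to an idempotent completely contractive multiplier, and its range is $\sX^*$. The same argument therefore gives $\rho(x^*)a=bx^*$ for $x\in\sX$. For $x,y,z\in\sX$ we obtain
\[E(xy^*z)=a^*\rho(x)\rho(y^*)az=a^*\rho(x)b\,y^*z=xy^*z.\]
Thus $\sX$ is an invariant TRO, and $Q_\sX=Q$ by Lemma \ref{mult}(2). By Theorem \ref{shift}, $Q$ is a right shift, and Lemma \ref{right} applies.
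\end{proof}

\section{From left shifts to contractive idempotent functionals}\label{secleft}

In the next two proofs $\sX$ is the TRO with $Q_\sX=Q$ given by Theorem \ref{shift}, and the elements $v_j\in\sX$ are as in Lemma \ref{basic}.

\begin{proposition}\label{PtoQ}
Let $Q$ be a right shift of a group-like projection $P$. If $P$ is $\hh\tau$-invariant, then so is $Q$.
\end{proposition}
\begin{proof}
By (K1), $P=Q_\mu$ for an idempotent state $\mu$. Put
\[E(x)=\sum_jv_jE_\mu(v_j^*x)\qquad(x\in\sM).\]
The row $(v_j)$ is a coisometry, so $E$ is a composition of three normal complete contractions. Let $x\in D(\eta)$. By Lemma \ref{mult}(2) and \eqref{QxP}, $\eta$ maps the partial sum over a finite set $F$ to
\[\sum_{j\in F}v_jPv_j^*\eta(x)=Q\sum_{j\in F}v_jv_j^*\eta(x).\]
These vectors converge to $Q\eta(x)$, so $E(x)\in D(\eta)$ and $\eta(E(x))=Q\eta(x)$ by (F2). By Lemma \ref{mult}, $Q$ is a completely contractive multiplier, and hence is $\hh\tau$-invariant.
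\end{proof}

\begin{proposition}\label{twosided}
Let $Q$ be a right shift such that $\hh\Delta(Q)(Q\otimes\I)=Q\otimes P_1$ for some projection $P_1\in\hM$. Then $Q$ is $\hh\tau$-invariant.
\end{proposition}
\begin{proof}
By \eqref{W} the assumption reads $(\I\otimes Q)W(\I\otimes Q)=W(P_1\otimes Q)$, that is,
\begin{equation}\label{compress}
Qx_\nu Q=x_{P_1\nu}\,Q\qquad(\nu\in\hM_*).
\end{equation}
So $m=x_{P_1\nu}$ preserves $L^2(\sX)$. Corollary \ref{recover} gives $m(\sX\cap D(\eta))\subset\sX$, and integrability gives $m\sX\subset\sX$. Hence $m=\sum_j(mv_j)v_j^*\in\sN_l$.

The algebra $\sN_l$ preserves $L^2(\sX)$, so $\iota(n)=nQ$ is a normal $*$-homomorphism on $\sN_l$. It is injective: if $nQ=0$, then $n(\sX\cap D(\eta))=0$, so $n\sX=0$ and $n=0$. Its range is $\sigma$-weakly closed, and so contains $Q\sM Q$ by \eqref{compress}. Thus $x\mapsto\iota^{-1}(QxQ)$ is a normal unital completely positive map on $\sM$ which sends $x_\nu$ to $x_{P_1\nu}$. By Lemma \ref{mult}(4), $P_1$ is $\hh\tau$-invariant.

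By \eqref{mirror} and Theorem \ref{shift}(2), $\hh R(P_1)$ is group-like and $\hh R(Q)$ is a right shift of it. Since $\hh R$ commutes with $\hh\tau$, Proposition \ref{PtoQ} shows that $\hh R(Q)$, and therefore $Q$, is $\hh\tau$-invariant.
\end{proof}

\begin{theorem}\label{left}
Every left shift of a group-like projection is $\hh\tau$-invariant. Consequently $\omega\mapsto Q_\omega$ is a bijection from contractive idempotent functionals on $\GG$ onto the set of all left shifts of group-like projections in $L^\infty(\hh\GG)$.
\end{theorem}
\begin{proof}
Let $Q$ be a left shift of a group-like projection $P$. By \eqref{mirror} and Theorem \ref{shift}(2), $\hh R(P)$ is group-like and $\hh R(Q)$ is a right shift of it. Using \eqref{mirror} again, we get $\hh\Delta(P)(P\otimes\I)=P\otimes P$. As $P$ is a right shift of itself, Proposition \ref{twosided} shows that $P$ is $\hh\tau$-invariant. By Proposition \ref{PtoQ} so is $\hh R(Q)$, and hence $Q$. The second assertion follows from (K2).
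\end{proof}

\section{Analytic shifts of group-like projections}\label{secstrip}

The next lemma rests on the fact that iterating the comultiplication does not change the norm.

\begin{lemma}\label{tensor}
Let $e,f\in\hM$ be non-zero idempotents, not necessarily self-adjoint, such that
\begin{align}
\hh\Delta(e)(\I\otimes e)&=\hh\Delta(e)(f\otimes\I)=e\otimes e,\label{ee}\\
\hh\Delta(f)(\I\otimes e)&=\hh\Delta(f)(f\otimes\I)=f\otimes f.\label{ff}
\end{align}
Then $e=f$.
\end{lemma}
\begin{proof}
Computing $\hh\Delta(e)(f\otimes e)$ in two ways gives $ef\otimes e=e\otimes e$, so $ef=e$. Computing $\hh\Delta(f)(f\otimes e)$ in two ways gives $fe=f$.

Let $e_n,f_n\in\hM^{\bar\otimes n}$ be the images of $e,f$ under the iterated comultiplication, with $e_1=e$ and $f_1=f$. Then $\|e_n\|=\|e\|$ and $\|f_n\|=\|f\|$. Applying the iterated comultiplication to one leg of \eqref{ee} and \eqref{ff}, we get
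\begin{equation}\label{rec}
e_n(\I^{\otimes(n-1)}\otimes e)=e_{n-1}\otimes e,\quad
e_n(f\otimes\I^{\otimes(n-1)})=e\otimes e_{n-1},\quad
f_n(\I^{\otimes(n-1)}\otimes e)=f_{n-1}\otimes f.
\end{equation}
Take a unit vector $b\in e\sH$ and put $a=fb$. Then $ea=eb=b$ and $fa=fb=a$. For $0\le k\le n$ let
\[u_k=a^{\otimes k}\otimes b^{\otimes(n-k)}.\]
To compute $e_nu_k$, split off the factors $b$ one at a time from the right using the first identity in \eqref{rec}, and then the factors $a$ from the left using the second. The third identity computes $f_nu_0$ in the same way. The result is
\[e_nu_k=b^{\otimes n}\quad(0\le k\le n),\qquad f_nb^{\otimes n}=a^{\otimes n}.\]
In particular $1\le\|e\|\,\|a\|^n$ and $\|a\|^n\le\|f\|$ for all $n$, so $\|a\|=1$.

Put $r=|(a|b)|$, so that $|(u_k|u_l)|=r^{|k-l|}$. If $r<1$, then
\[(n+1)^2=\Big\|e_n\sum_{k=0}^nu_k\Big\|^2\le\|e\|^2\sum_{k,l=0}^nr^{|k-l|}\le\|e\|^2(n+1)\frac{1+r}{1-r},\]
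which fails for large $n$. So $r=1$ and $a$ is a multiple of $b$. Since $ea=eb=b$, we have $a=b$. This proves $fe=e$, and therefore $f=fe=e$.
\end{proof}

\begin{theorem}\label{strip}
Let $Q$ be a right shift of a group-like projection $P$. If $P$ or $Q$ lies in $D(\hh\tau_{i/4})$, then both are $\hh\tau$-invariant.
\end{theorem}
\begin{proof}
We use that the analytic generators of an automorphism group are multiplicative on their domains, which are algebras, and that $\hh\Delta$ intertwines $\hh\tau$ with $\hh\tau\otimes\hh\tau$.

Suppose first that $Q\in D(\hh\tau_{i/4})$. Then $P\otimes Q=\hh\Delta(Q)(\I\otimes Q)$ lies in $D((\hh\tau\otimes\hh\tau)_{i/4})$. By (F5), applied to $\nabla\otimes\nabla$,
\[\|\nabla^{1/4}P\xi\|\,\|\nabla^{1/4}Q\zeta\|\le C\|\nabla^{1/4}\xi\|\,\|\nabla^{1/4}\zeta\|\qquad(\xi,\zeta\in D(\nabla^{1/4})),\]
where a norm is read as $+\infty$ for a vector outside the domain. Fixing $\zeta$ with $Q\zeta\ne0$, we see that $P\in D(\hh\tau_{i/4})$. By Proposition \ref{PtoQ}, it remains to show that a group-like projection $P\in D(\hh\tau_{i/4})$ is $\hh\tau$-invariant.

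Since $P=P^*$, the function $F(z)=\hh\tau_z(P)$ is defined on the strip $|\operatorname{Im}z|\le1/4$. It is bounded and $\sigma$-weakly continuous there, and analytic in the interior. Its values are non-zero idempotents satisfying
\begin{equation}\label{Fz}
\hh\Delta(F(z))(\I\otimes F(z))=F(z)\otimes F(z).
\end{equation}
Put
\[A=F(i/4),\qquad e=F(-i/4)=A^*,\qquad f=\hh R(A).\]
Then $A\in D(\hh S)$ and $\hh S(A)=\hh R(e)=f^*$. By (F1), equation \eqref{Fz} at $z=i/4$ reads
\[(\I\otimes A)\hh V(\I\otimes A)=\hh V(\I\otimes A)(A\otimes\I).\]
Slice the second leg with an arbitrary normal functional and apply the antimultiplicative map $\hh S$. By (F1) this gives
\[(\I\otimes A)\hh V^*(\I\otimes A)=(f^*\otimes\I)\hh V^*(\I\otimes A).\]
Multiplying on the right by $\hh V$, we get $(\I\otimes A)\hh\Delta(A)=(f^*\otimes\I)\hh\Delta(A)$. (For Hopf algebras this identity appears in \cite[Section 3]{CKS}.) Its adjoint, together with \eqref{Fz} at $z=-i/4$, is \eqref{ee}.

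The antilinear multiplicative involution $\kappa(y)=\hh R(y^*)$ exchanges $e$ and $f$, and it satisfies $\hh\Delta\circ\kappa=\sigma\circ(\kappa\otimes\kappa)\circ\hh\Delta$. So $\sigma\circ(\kappa\otimes\kappa)$ turns \eqref{ee} into \eqref{ff}. Lemma \ref{tensor} gives $e=f$, and applying $\hh\tau_t$ we obtain
\[F(t-i/4)=\hh R(F(t+i/4))\qquad(t\in\mathbb R).\]
The map $\hh R$ is a normal linear isometric involution. Hence the rule $F(z-i/2)=\hh R(F(z))$ extends $F$ to a bounded $\sigma$-weakly continuous function on $\mathbb C$, which is entire by Morera's theorem. By Liouville's theorem $F$ is constant.
\end{proof}

The coideal in the following example is the quantum diagonal of \cite[Section 6]{KS}. Its failure to be scaling invariant was observed in \cite[Example 1.7]{K}; see also \cite{FLS}. We compute the strip of analyticity of its projection.

\begin{example}\label{sharp}
Let $0<q<1$, $\KK=SU_q(2)$ and $\GG=\KK\times\KK^{\mathrm{op}}$. For $n\ge0$ let $(u^n_{jk})_{j,k=0}^n$ be the irreducible unitary representation of $\KK$ of dimension $n+1$, written in a weight basis. For fixed $n$ put $\rho_k=q^{2k-n}$ and $d_n(t)=\sum_{k=0}^n\rho_k^t$, so that $d_n(-t)=d_n(t)$. By the orthogonality relations \cite[Section 1.4]{NT}, the vectors $\eta_\KK(u^n_{jk})$ form an orthogonal basis of $L^2(\KK)$, and
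\[\|\eta_\KK(u^n_{jk})\|^2=\frac{\rho_j^{-1}}{d_n(1)},\qquad\nabla_\KK\,\eta_\KK(u^n_{jk})=\rho_j\rho_k\,\eta_\KK(u^n_{jk}).\]
The algebra $\sN=\Delta_\KK(L^\infty(\KK))$ is a coideal of $L^\infty(\GG)$, because
\[\Delta_\GG(\Delta_\KK(u^n_{jl}))=\sum_{k,m}(u^n_{jk}\otimes u^n_{ml})\otimes\Delta_\KK(u^n_{km}).\]
It is integrable since $\GG$ is compact, so $P=Q_\sN$ is group-like. The range of $P$ is spanned by the vectors
\[v^n_{jl}=\sum_{k=0}^n\eta_\KK(u^n_{jk})\otimes\eta_\KK(u^n_{kl}).\]
The $k$-th summand is an eigenvector of $\nabla=\nabla_\KK\otimes\nabla_\KK$ with eigenvalue $\rho_j\rho_l\rho_k^2$, and its squared norm is $\rho_j^{-1}\rho_k^{-1}d_n(1)^{-2}$.

Let $\sH^n_{jl}$ be the span of these $n+1$ summands. The spaces $\sH^n_{jl}$ are mutually orthogonal and reduce both $\nabla$ and $P$, and $P$ vanishes on the orthogonal complement of their sum. On $\sH^n_{jl}$ the operator $P$ is the projection onto the line through $v=v^n_{jl}$. For $n\ge1$ this vector is not an eigenvector of $\nabla$, so $P$ is not $\hh\tau$-invariant. On the other hand,
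\[\big\|\nabla^sP\nabla^{-s}|_{\sH^n_{jl}}\big\|^2=\frac{\|\nabla^sv\|^2\,\|\nabla^{-s}v\|^2}{\|v\|^4}=\frac{d_n(1-4s)\,d_n(1+4s)}{d_n(1)^2}.\]
For $t>0$ we have $q^{-nt}\le d_n(t)\le q^{-nt}(1-q^{2t})^{-1}$. So for $|s|<1/4$ the quotient is at most
\[(1-q^{2-8s})^{-1}(1-q^{2+8s})^{-1},\]
independently of $n,j,l$. By (F5), $P\in D(\hh\tau_{is})$ for all $|s|<1/4$.
\end{example}

\begin{proof}[Proof of Theorem A]
Condition (1) implies all the others, by (K2) and the bound $\|E_\omega\|_{cb}\le\|\omega\|$. Condition (2) implies (1) by Theorem \ref{left}, and (6) implies (1) by Theorem \ref{cc}. Condition (5) implies (4) by Lemma \ref{mult}(3), since $D(\hh\tau_{i/2})\subset D(\hh\tau_{i/4})$. Under (3) or (4), $Q$ is a $\hh\tau$-invariant right shift, by Proposition \ref{twosided} or Theorem \ref{strip} respectively, and Lemma \ref{right} gives (1). Example \ref{sharp} shows that $1/4$ is optimal.
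\end{proof}

\begin{remark}
By (5), a right shift which is not $\hh\tau$-invariant is not of the form $Q_\omega$ for any bounded functional $\omega$, whatever its norm. We do not know whether, for every $\GG$, complete contractivity in (6) can be weakened to contractivity of the normal map $x_\nu\mapsto x_{Q\nu}$.
\end{remark}

\end{document}
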